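\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[A short proof of the sharp RHI for $C_p$ weights]
{A short proof of the sharp reverse H\"older inequality for $C_p$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Canto's sharp quantitative reverse H\"older
inequality for $C_p$ weights, with smaller constants. It consists of a
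pointwise estimate and a Calder\'on--Zygmund decomposition, performed on the
tails of the weight instead of its averages. No covering lemma and no
iteration over radii are needed. The same argument contains the
Hyt\"onen--P\'erez--Rela inequality for $A_\infty$ weights, with its original
constants.
\end{abstract}

\maketitle

\section{Introduction and main results}

By H\"older's inequality, the $L^r$ averages of a weight $w$ over a cube
$Q\subset\R^n$ increase with $r$. A reverse H\"older inequality (RHI) limits
this growth:
\begin{equation}\label{eq:classical}
\left(\fint_Q w^{1+\delta}\right)^{\frac1{1+\delta}}\le C\fint_Q w .
\end{equation}
The weights that satisfy \eqref{eq:classical} on all cubes, for some
$C,\delta>0$, form the class $A_\infty$ \cite{CF}. Hyt\"onen, P\'erez and Rela
\cite{HP,HPR} showed that one may take $C=2$ and $\delta$ comparable to the
reciprocal of the Fujii--Wilson constant
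\[
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_Q M(w\chi_Q),
\]
where $M$ is the Hardy--Littlewood maximal operator.

The larger class $C_p$ comes from the Coifman--Fefferman inequality
$\|Tf\|_{L^p(w)}\le C\|Mf\|_{L^p(w)}$ for singular integrals $T$. Muckenhoupt
\cite{Mu} proved that $w\in C_p$ is necessary in the case of the Hilbert
transform, and Sawyer \cite{Sa} that $w\in C_q$ with $q>p$ is sufficient. The
sufficiency of $C_p$ itself is the subject of a recent preprint of Lerner and
Ombrosi \cite{LO}. In this theory the mass $w(Q)$ is replaced by the
\emph{tail} $\int_{\R^n}(M\chi_Q)^pw$. Qualitative reverse H\"older
inequalities with tails can be found in \cite{Bu} and \cite[Section 8.1]{ABES}.
Canto \cite{Ca} introduced the constant
\begin{equation}\label{eq:constant}
[w]_{C_p}=\sup_Q\frac{\int_Q M(w\chi_Q)}{\int_{\R^n}(M\chi_Q)^pw}
\end{equation}
and obtained the following sharp form.

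\begin{theorem}[Canto]\label{thm:canto}
Let $1<p<\infty$ and let $w$ be a weight with $[w]_{C_p}<\infty$. Put
\[
B=\frac{2^{1+4np+3n}\,20^n}{1-2^{-n(p-1)}},\qquad
\delta=\frac1{B\max([w]_{C_p},1)} .
\]
Then $w\in C_p$, and every cube $Q$ satisfies
\[
\left(\fint_Q w^{1+\delta}\right)^{\frac1{1+\delta}}
\le\frac4{|Q|}\int_{\R^n}(M\chi_Q)^pw .
\]
\end{theorem}

This theorem is the input for the quantitative Coifman--Fefferman inequalities
of \cite{Ca,CLRT}, which we do not revisit. Our purpose is to give it a short
proof. We obtain a slightly stronger statement, Theorem \ref{thm:main}, with
$2$ in place of $4$ and a larger range of $\delta$.

The only earlier proof known to us is the one in \cite{Ca}, which adapts the
non-local Gehring lemma of Auscher, Bortz, Egert and Saari \cite{ABES}. It
stops on the averages of $w$. To control the tail of a stopping cube one must
then control all its dilates, and these leave $Q$. This leads to a discretized
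tail, a maximal operator adapted to a pair of concentric cubes, a Vitali
covering, and an estimate of an integral over the smaller cube by one over the
larger. That estimate is iterated over a sequence of radii, and a second
decomposition passes from the maximal function back to $w$. Enlarged cubes also
have to be dealt with in the related theory of weak $A_\infty$ weights; see
\cite{AHT,Pr}.

We stop on the normalized tails themselves, and we prove higher integrability
against \emph{their} dyadic maximal function. Its level sets are disjoint
unions of dyadic subcubes of $Q$ whose tails are under control by construction.
The self-improvement therefore takes place inside $Q$ and closes in one step.
What happens outside $Q$ matters only in an $L^1$ estimate, Lemma
\ref{lem:tail}, where it is bounded directly by $[w]_{C_p}$.

The self-improvement step, Proposition \ref{prop:stop}, is the argument of
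\cite[Lemma 2.2 and Theorem 2.3]{HPR}, with its two parts merged and the
average replaced by a general functional on cubes. Stopping on a tail
functional, in combination with a Vitali covering, occurs in the global Gehring
lemma of \cite{ABESpar}. Fujii--Wilson conditions with a general functional on
the right-hand side are studied in \cite{OPRR}. The observation added here is
that the maximal function of the tails inherits a Fujii--Wilson condition from
$w$, so that the dyadic proof for $A_\infty$ applies to it. The Lebesgue
differentiation theorem is the only result that we use without proof.

\section{Preliminaries}

Cubes are half-open, with sides parallel to the axes. We write $\ell(Q)$ for
the side length of $Q$, $sQ$ for the concentric cube of side $s\ell(Q)$, and
$d(y,Q)$ for the distance from $y$ to $Q$ in the norm $|\cdot|_\infty$. The
family $\D(Q)$ consists of $Q$ and its dyadic descendants, and $\widehat R$ is
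the dyadic parent of $R$. A weight is a non-negative locally integrable
function that is not zero almost everywhere. As usual $w(E)=\int_Ew$,
$p'=p/(p-1)$, and $Mf(x)=\sup_{Q\ni x}\fint_Q|f|$.

All the geometry we need is contained in the bounds
\begin{equation}\label{eq:geom}
\left(\frac{\ell(Q)}{\ell(Q)+d(y,Q)}\right)^n\le M\chi_Q(y)\le
\left(\frac{\ell(Q)}{\max(\ell(Q),d(y,Q))}\right)^n .
\end{equation}
The first holds because $Q\cup\{y\}$ lies in cubes of side arbitrarily close to
$\ell(Q)+d(y,Q)$. The second holds because $M\chi_Q\le1$ and a cube that
contains $y$ and meets $Q$ has side at least $d(y,Q)$.

\begin{definition}[$C_p$ weights]
Let $1<p<\infty$. A weight $w$ is in $C_p$ if, for some $C,\eps>0$,
\begin{equation}\label{eq:Cp}
w(E)\le C\left(\frac{|E|}{|Q|}\right)^\eps\int_{\R^n}(M\chi_Q)^pw
\end{equation}
whenever $Q$ is a cube and $E\subset Q$ is measurable.
\end{definition}

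By \eqref{eq:geom}, the functions $M\chi_Q$ and $M\chi_{Q'}$ are comparable for
any two fixed cubes. So the tails of $w$ are either all finite or all infinite.
In the second case one sets $[w]_{C_p}=0$, and the statements below are
trivial.

We can now state the precise result.

\begin{theorem}[Quantitative RHI for $C_p$ weights]\label{thm:main}
Let $1<p<\infty$, let $w$ be a weight with $[w]_{C_p}<\infty$, and let
\[
0<\delta\le\frac1{2\cdot6^n\big(1+4^{np}p'[w]_{C_p}\big)} .
\]
Then every cube $Q$ satisfies
\begin{equation}\label{eq:main}
\left(\fint_Q w^{1+\delta}\right)^{\frac1{1+\delta}}
\le\frac2{|Q|}\int_{\R^n}(M\chi_Q)^pw .
\end{equation}
Moreover $w\in C_p$, and \eqref{eq:Cp} holds with $C=2$ and
$\eps=\delta/(1+\delta)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains Theorem \ref{thm:canto}. Indeed,
$\theta=1-2^{-n(p-1)}$ is at most $\min(1,n(p-1))$, so
$p'\theta=\theta+\theta/(p-1)\le1+n\le2^n$. Hence
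\[
2\cdot6^n\big(1+4^{np}p'[w]_{C_p}\big)
\le\frac{4\cdot12^n\,4^{np}}{\theta}\max([w]_{C_p},1)
\le B\max([w]_{C_p},1).
\]
\end{remark}

\section{Proof of the RHI}

Assume that $w$ has finite tails, and normalize them by setting
\[
\tau(Q)=\frac1{|Q|}\int_{\R^n}(M\chi_Q)^pw .
\]
Given a non-negative functional $a$ on cubes, its dyadic maximal function on
$Q$ is
\[
N^a_Q(x)=\sup\{a(R):x\in R\in\D(Q)\},\qquad x\in Q .
\]
We first show that $\tau$ satisfies a Fujii--Wilson condition of its own.

\begin{lemma}\label{lem:tail}
For every cube $Q$,
\[
\fint_Q N^\tau_Q\le3^n\big(1+4^{np}p'[w]_{C_p}\big)\,\tau(Q).
\]
\end{lemma}

\begin{proof}
Let $x\in R\in\D(Q)$. We split the integral defining $\tau(R)$ into the parts
inside and outside $2Q$. Write $v=w\chi_{2Q}$, $\ell=\ell(Q)$ and $d=d(y,Q)$.

The inner part is handled by the usual majorization of an approximate identity
by $M$. For $0<t<1$, \eqref{eq:geom} shows that $\{M\chi_R>t\}$ lies in the
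cube $3t^{-1/n}R$, which contains $x$ and has measure $3^n|R|/t$. Therefore
\[
\int_{2Q}(M\chi_R)^pw=p\int_0^1t^{p-1}v(\{M\chi_R>t\})\,dt
\le3^np'\,|R|\,Mv(x).
\]
If $y\notin2Q$, then $d\ge\ell/2$, so $d(y,R)\ge d\ge(\ell+d)/3$. By
\eqref{eq:geom},
\[
M\chi_R(y)\le\left(\frac{3\ell(R)}{\ell+d}\right)^n
\le3^n\frac{|R|}{|Q|}M\chi_Q(y).
\]
Multiplying by $(M\chi_R)^{p-1}w\le(M\chi_Q)^{p-1}w$ and integrating, we see
that the outer part is at most $3^n|R|\,\tau(Q)$. Add the two parts, divide by
$|R|$ and take the supremum over $R$. This gives
\begin{equation}\label{eq:pointwise}
N^\tau_Q\le3^np'\,M(w\chi_{2Q})+3^n\tau(Q)\qquad\text{on }Q.
\end{equation}

For every $y$ we have $d(y,2Q)\ge d-\ell/2$, and so
$\max(2\ell,d(y,2Q))\ge(\ell+d)/2$. Thus \eqref{eq:geom} gives
$M\chi_{2Q}\le4^nM\chi_Q$. Applying \eqref{eq:constant} to the cube $2Q$,
\[
\int_Q M(w\chi_{2Q})\le[w]_{C_p}\int_{\R^n}(M\chi_{2Q})^pw
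\le4^{np}[w]_{C_p}|Q|\,\tau(Q).
\]
It remains to average \eqref{eq:pointwise} over $Q$.
\end{proof}

The rest of the argument involves only dyadic subcubes of a fixed cube.

\begin{proposition}\label{prop:stop}
Let $w$ be a weight, $Q$ a cube, $a:\D(Q)\to[0,\infty)$ and $\Gamma\ge1$.
Suppose that, for all $R\in\D(Q)$,
\begin{enumerate}
\item[(i)] $\fint_Rw\le a(R)$;
\item[(ii)] $a(R)\le2^na(\widehat R)$ if $R\ne Q$;
\item[(iii)] $\fint_RN^a_R\le\Gamma a(R)$.
\end{enumerate}
Then
\[
\fint_Qw^{1+\delta}\le2\,a(Q)^{1+\delta}
\qquad\text{for }\ 0<\delta\le\frac1{2^{n+1}\Gamma-1}.
\]
\end{proposition}

\begin{proof}
Write $N=N^a_Q$ and $\Omega_\la=\{x\in Q:N(x)>\la\}$, and consider the measure
$d\mu=(N+\Gamma w)\,dx$ on $Q$. By (i) and (iii),
$\mu(Q)\le2\Gamma a(Q)|Q|$.

\emph{Step 1.} Let $\la\ge a(Q)$. Then $\Omega_\la$ is the disjoint union of
the maximal cubes $R\in\D(Q)$ with $a(R)>\la$, and none of these is $Q$. The
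strict ancestors of such an $R$ have $a\le\la$. Hence $N=N^a_R$ on $R$, and
$a(R)\le2^n\la$ by (ii). Now (i) and (iii) give
$\mu(R)\le2\Gamma a(R)|R|\le2^{n+1}\Gamma\la|R|$. Summing over $R$,
\begin{equation}\label{eq:level}
\mu(\Omega_\la)\le2^{n+1}\Gamma\la\,|\Omega_\la|,\qquad\la\ge a(Q).
\end{equation}

\emph{Step 2.} Let $m>a(Q)$ and $h=\min(N,m)$. We use the layer cake formula,
with the bound $\mu(\Omega_\la)\le\mu(Q)$ for $\la<a(Q)$ and
\eqref{eq:level} for the other $\la$:
\begin{align*}
\int_Qh^{1+\delta}+\Gamma\int_Qh^\delta w
&\le\int_Qh^\delta\,d\mu
=\delta\int_0^m\la^{\delta-1}\mu(\Omega_\la)\,d\la\\
&\le a(Q)^\delta\mu(Q)
+2^{n+1}\Gamma\delta\int_0^m\la^\delta|\Omega_\la|\,d\la\\
&\le2\Gamma a(Q)^{1+\delta}|Q|
+\frac{2^{n+1}\Gamma\delta}{1+\delta}\int_Qh^{1+\delta}.
\end{align*}
The last coefficient is at most $1$ by the choice of $\delta$, and $h$ is
bounded. So we may cancel $\int_Qh^{1+\delta}$, which leaves
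$\fint_Qh^\delta w\le2a(Q)^{1+\delta}$. As $m\to\infty$, monotone convergence
gives the same bound for $\fint_QN^\delta w$. Finally, $w\le N$ almost
everywhere on $Q$, by (i) and the Lebesgue differentiation theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:stop} with $a=\tau$ and
$\Gamma=3^n(1+4^{np}p'[w]_{C_p})$. Conditions (i) and (ii) hold because
$\chi_R\le M\chi_R\le M\chi_{\widehat R}$, and (iii) is Lemma \ref{lem:tail}.
The hypothesis on $\delta$ reads $\delta\le1/(2^{n+1}\Gamma)$, so
\eqref{eq:main} follows. For measurable $E\subset Q$ and
$\eps=\delta/(1+\delta)$, H\"older's inequality then gives
\[
w(E)\le|E|^\eps|Q|^{1-\eps}
\left(\fint_Qw^{1+\delta}\right)^{\frac1{1+\delta}}
\le2\left(\frac{|E|}{|Q|}\right)^\eps\int_{\R^n}(M\chi_Q)^pw .\qedhere
\]
\end{proof}

\section{Sharpness of the exponent}

In \cite[Section 4]{Ca} the sharp RHI for $A_\infty$ weights is recovered by
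repeating the proof with a variable dilation parameter and taking two limits.
Here it is a special case. If $a(R)=\fint_Rw$, then (i) and (ii) are trivial,
and $N^a_R\le M(w\chi_R)$ gives (iii) with $\Gamma=[w]_{A_\infty}$. Proposition
\ref{prop:stop} becomes
\[
\fint_Qw^{1+\delta}\le2\left(\fint_Qw\right)^{1+\delta},
\qquad0<\delta\le\frac1{2^{n+1}[w]_{A_\infty}-1},
\]
which is \cite[Theorem 2.3]{HPR}.

The usual power weights show directly that the order $1/[w]_{C_p}$ of the
exponent in Theorem \ref{thm:main} cannot be improved.

\begin{example}
Let $0<\eta\le1/2$ and $w(x)=|x|_\infty^{-n(1-\eta)}$. This weight is bounded
at infinity, so its tails are finite by \eqref{eq:geom}. Let $S$ be a cube of
side $\sigma$ containing $x\ne0$. If $\sigma\le|x|_\infty/2$, then
$w\le2^nw(x)$ on $S$. Otherwise $S\subset\{y:|y|_\infty\le3\sigma\}$, and
\[
\fint_Sw\le\frac{2^n(3\sigma)^{n\eta}}{\eta\,\sigma^n}
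=\frac{6^n}{\eta}(3\sigma)^{-n(1-\eta)}\le\frac{6^n}{\eta}\,w(x).
\]
Thus $Mw\le6^n\eta^{-1}w$, and $[w]_{C_p}\le6^n/\eta$. On the other hand
$(1-\eta)(1+2\eta)\ge1$, so $w^{1+\delta}$ is not integrable near the origin
when $\delta\ge2\eta$. In view of Theorem \ref{thm:main}, this forces
$[w]_{C_p}\to\infty$ as $\eta\to0$. It also shows that \eqref{eq:main} fails
for $\delta=2\cdot6^n/[w]_{C_p}$, whatever constant is put on its right-hand
side.
\end{example}

\end{document}
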